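\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1.}\em}{\par\medskip}
\begin{document}
\title{Real and non-real eigenvalues of the PT-symmetric quartic family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We parametrize the real spectral locus of the PT-symmetric quartic family
for all non-integer $J$, and count the non-real eigenvalues for all real
parameters. Eremenko and Gabrielov parametrized the locus for integer $J$
and proved reality of the spectrum for $J\le 1$. Our method also shows that
each pair of levels of the PT-symmetric cubic meets exactly once.
\end{abstract}

\section{The quartic family}

Let $b$ and $J$ be real. We study the PT-symmetric eigenvalue problem
\begin{equation}\label{phys}
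w''+(\zeta^4+2b\zeta^2+2iJ\zeta+\lambda)w=0,\quad
w(re^{-\pi i/2\pm\pi i/3})\to0,\; r\to+\infty .
\end{equation}
In the variable $z=i\zeta$, with the same $\lambda$, it reads
\begin{equation}\label{ode}
y''=(z^4-2bz^2+2Jz+\lambda)y,\quad y(re^{\pm\pi i/3})\to0,\; r\to+\infty .
\end{equation}
The number $N(b,J)$ of non-real eigenvalues is finite \cite{Shin0}.

Dorey, Dunning and Tateo \cite{DDT} proved that $N(0,J)=0$ for $J<2$.
Shin \cite{Shin} proved that the eigenvalues are positive for $J\le0$ and
all $b$. Eremenko and Gabrielov \cite{EG} extended the reality of the
spectrum to $J\le1$.

For a positive integer $J$ the problem is quasi-exactly solvable (QES): it has
$J$ elementary eigenfunctions \cite{BB}. The other eigenvalues are then real
\cite{EG1}, and the curves formed by the real eigenvalues are described in
\cite{EG2,EG}. We know of no such description, and of no bound on $N$ valid
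for all $b$, when $J>1$ is not an integer.

Let $\kappa=\kappa(J)$ be the number of odd positive integers less than $J$.

\begin{stat}{Theorem 1}
There are strictly increasing real analytic functions
$\beta_m:(2m+1,\infty)\to\R$, $m\ge0$, with $\beta_{m+1}<\beta_m$, and sets
$V(J)\subset\R$, such that for all real $b$ and $J$
$$
N(b,J)=\begin{cases}
2\,\#\{m<\kappa:\ b<\beta_m(J)\},& b\notin V(J),\\
2\kappa-2,& b\in V(J).
\end{cases}
$$
All non-real eigenvalues are simple. The set $V(J)$ is empty unless
$\kappa\ge1$ and $2\kappa-1<J<2\kappa$.

For each $\kappa\ge1$ there is a sequence $2\kappa>J_0>J_1>\ldots$ tending
to $2\kappa-1$ with the following property. For $2\kappa-1<J<2\kappa$, the set
$V(J)$ consists of disjoint compact intervals
$V_n(J)\subset(-\infty,\beta_{\kappa-1}(J))$, one for each $n$ with
$J_n\ge J$. The interval $V_{n+1}(J)$ lies to the left of $V_n(J)$, and
$V_n(J)$ is a single point exactly when $J=J_n$.
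\end{stat}

\begin{stat}{Corollary}
We have $N(b,J)\le2\kappa$, with equality for all sufficiently negative $b$.
For $J\ge2$, the spectrum is real if and only if $b\ge\beta_0(J)$.
\end{stat}

The case $\kappa=0$ is \cite[Theorem 1]{EG}. The second assertion of the
Corollary fails for $J$ slightly greater than $1$: as $b$ decreases, the
spectrum becomes real again on each $V_n(J)$, and the number of these
intervals tends to infinity as $J\searrow1$.

We have no closed formulas for $\beta_m$ or $J_n$. For $J=2$ and $J=3$ the QES
eigenvalues satisfy $\mu^2=4b$ and $\mu^3-16b\mu=16$, respectively, where
$\mu=\lambda-b^2$ \cite{EG1}. So $\beta_0(2)=0$ and $\beta_0(3)=3/4$.

The real triples $(b,J,\lambda)$ for which $\lambda$ is an eigenvalue form the
{\em real spectral locus} $Z(\R)$. We denote its section with fixed $J$ by
$Z_J(\R)$. The main result of \cite{EG}, together with \cite{EG2},
parametrizes $Z_J(\R)$ for integer $J$ by Nevanlinna parameters. A
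parametrization of the whole locus was announced in \cite{EG}, but to our
knowledge has not appeared. Theorem 2, stated in the next section, supplies
all the remaining sections $Z_J(\R)$.

Our main tool is the spectral determinant of the {\em Hermitian} problem for
equation (\ref{ode}). After two general lemmas in section \ref{deform}, we
study this determinant in sections \ref{comb} and \ref{depb}. In section
\ref{fixed} it turns the eigenvalues into fixed points of self-maps of a disk.
Theorems 1 and 2 are proved in sections \ref{locus}--\ref{windows}.
Section \ref{cubic} treats the cubic family.

\section{Nevanlinna parameters and Wronskians}\label{param}

We use the following facts from \cite{Sibuya}. Put
$$h(z)=z^3/3-bz,\quad \epsilon_j=(-1)^{j+1},\quad
S_j=\{z:|\arg z-\pi j/3|<\pi/6\}.$$
For each $j\in\Z$, the differential equation in (\ref{ode}) has a unique
solution
\begin{equation}\label{asy}
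y_j=z^{\epsilon_jJ-1}e^{\epsilon_jh(z)}(1+o(1)),\quad z\to\infty,\quad
|\arg z-\pi j/3|<\pi/2 .
\end{equation}
It is entire in $(z,b,J,\lambda)$. The asymptotics is uniform in closed
subsectors and for bounded complex parameters, so it can be differentiated.
The values $y_j(0)$ and $y_j'(0)$ have order at most $3/4$ in $\lambda$.
Problem (\ref{ode}) has infinitely many eigenvalues.

Let $[u,v]=(uv'-u'v)/2$. A ratio $u/v$ of linearly independent solutions has
the asymptotic value $[u,y_j]/[v,y_j]$ in $S_j$. The values in adjacent
sectors are distinct, because $[y_j,y_{j+1}]=(-1)^j$.

At a point of $Z(\R)$ the eigenfunction is $y_1=y_{-1}$. The asymptotic values
of $y_1/y_0$ in $S_0,\ldots,S_5$ have the form
$\infty,0,c,a,\overline c,0$ with $a\in\R\cup\{\infty\}$. The pair $(c,a)$, up
to a real factor, is the pair of {\em Nevanlinna parameters} of \cite{EG}.

\begin{stat}{Theorem 2}
The function
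$$x=e^{-\pi i(J-1)}\frac{c}{c-a}$$
is real on $Z(\R)$. If $J\notin\Z$, then $Z_J(\R)$ consists of disjoint
non-singular curves $\Gamma_m$, $0\le m<\kappa$, and $\Delta_n$, $n\ge0$,
with these properties.

(i) The function $x$ maps each $\Gamma_m$ bijectively onto $\R$, and each
$\Delta_n$ bijectively onto $(0,\infty)$. The inverse maps are analytic in
$(J,x)$.

(ii) On each curve $b\to+\infty$ as $|x|\to\infty$. On $\Delta_n$,
$b\to-\infty$ as $x\to0$.

(iii) The function $b$ has exactly one critical point on $\Gamma_m$, with
critical value $\beta_m(J)$. On $\Delta_n$ it has one critical point over each
endpoint of $V_n(J)$, when this interval is present, and no others.
\end{stat}

Put $\alpha=\pi(J-1)$, $q=e^{i\alpha}$ and $Y=q^{-1}y_3=qy_{-3}$. We need the
Wronskians
$$F=[y_{-1},y_1],\quad G=[y_{-2},y_2],\quad D=[y_0,Y],$$
$$A=[y_0,y_2],\quad A^*=[y_0,y_{-2}],\quad E=[y_1,Y],\quad E^*=[y_{-1},Y].$$
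They are entire functions of $\lambda$ of genus zero. For real $b$ and $J$,
the function $D$ is real, $A^*(\lambda)=\overline{A(\overline\lambda)}$, and
similarly for $E$. The eigenvalues are the zeros of $F$, and multiplicity
always refers to $F$. The substitution $z\mapsto-z$ shows that
\begin{equation}\label{mirror}
D(b,-J,\lambda)=D(b,J,\lambda),\quad
F(b,-J,\lambda)=C(J)\,G(b,J,\lambda),\quad C(J)\neq0 .
\end{equation}
The Pl\"ucker relations between Wronskians give
\begin{equation}\label{pl}
AE=\overline q-D,\quad A^*E^*=q-D,\quad FD=E^*-E,\quad
GD=qA-\overline qA^* .
\end{equation}
Hence, with $B=A^*/A$,
\begin{equation}\label{main}
A^*FD=(q-D)-B(\overline q-D).
\end{equation}

On $Z(\R)$ we have $c=-1/A$ and $a=E/D$. So $c/(c-a)=qD$, that is,
$$x=D .$$
This proves the first assertion of Theorem 2. It is a form of the standard
relation between Stokes data and formal monodromy, and it already contains
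\cite[Theorem 2]{EG}: $J\in\Z$ if and only if $a=0$ or $c=\overline c$.
Indeed, $a/c=1-\overline q/D$ when $D\ne0$, and $qA$ is real and non-zero when
$D=0$.

\section{Deformations}\label{deform}

In this section the parameters may be complex. Let $U_l$ be the sector
$\pi l/3\le\arg z\le\pi(l+1)/3$. The first lemma is a version of the usual
uniqueness argument for inverse monodromy problems; compare \cite{Masoero}.

\begin{stat}{Lemma 1}
Let $f$ and $g$ be ratios of linearly independent solutions with parameters
$(b,J,\lambda)$ and $(b,J,\lambda')$. If their asymptotic values agree in
every $S_j$, then $\lambda=\lambda'$.
\end{stat}

{\em Proof.} The function $(f-g)^2/(f'g')$ is entire. It does not change when
the same fractional-linear transformation is applied to $f$ and $g$. So to
estimate it in $U_l$, we may assume that $f$ and $g$ are constant multiples of
the respective ratios $y_l/y_{l+1}$. Then $f/g$ has a finite non-zero limit in
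$U_l$, while $f'/f\sim g'/g\sim2\epsilon_lh'$. Thus our entire function tends
to $0$ at infinity, and $f=g$. Taking Schwarzian derivatives we get
$\lambda=\lambda'$. $\Box$
\medskip

The second lemma is an analog of Wolpert's twist formula \cite{Wolpert}. It
reflects the known symplectic property of monodromy maps; see \cite{Boalch}.
A dot denotes $d/d\tau$.

\begin{stat}{Lemma 2}
Let $(b,J,\lambda)$ depend smoothly on $\tau$. Let $j<k<j+6$,
$[y_j,y_k]\ne0$ and $f=y_j/y_k$. Suppose that $\rho_\pm(\tau)$ are smooth
non-vanishing functions such that the asymptotic values of $f/\rho_+$ in
$S_j,\ldots,S_k$, and those of $f/\rho_-$ in $S_k,\ldots,S_{j+6}$, do not
depend on $\tau$. Then
$$2\pi i\,\dot b=\frac{d}{d\tau}\log\frac{\rho_+}{\rho_-}\cdot
\frac{\partial}{\partial\lambda}\log[y_j,y_k].$$
\end{stat}

{\em Proof.} Put $f_\pm=f/\rho_\pm$ and $\chi_\pm=\dot f_\pm/f_\pm'$. The
$\chi_\pm$ are entire, because $f$ is locally univalent. For $j\le l<k$, the
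function $f_+$ is obtained from some $r(\tau)y_l/y_{l+1}$ by a
fractional-linear transformation independent of $\tau$. So in $U_l$, by
(\ref{asy}),
$$\chi_+=\frac{\dot h+O(\log|z|)}{h'+O(1/z)}=-\frac{\dot b}{z}+o(1/z).$$
The same holds for $\chi_-$ in the remaining sectors.

Let $\gamma$ come from infinity to $0$ along the bisector of $S_j$ and return
along the bisector of $S_k$. We integrate $\chi_\pm$ over the part of $\gamma$
in a large disk, and replace this path by the circular arc on the appropriate
side. This gives $\int_\gamma(\chi_+-\chi_-)dz=-2\pi i\dot b$. On the other
hand,
$$\chi_+-\chi_-=-\frac{f}{f'}\,\frac{d}{d\tau}\log\frac{\rho_+}{\rho_-},\qquad
\frac f{f'}=-\frac{y_jy_k}{2[y_j,y_k]} .$$
It remains to check that $\int_\gamma y_jy_k\,dz=-2\partial_\lambda[y_j,y_k]$.
This holds because $2[\partial_\lambda y_j,y_k]$ and
$2[y_j,\partial_\lambda y_k]$ have derivatives $-y_jy_k$ and $y_jy_k$, and
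vanish at the beginning and at the end of $\gamma$, respectively. $\Box$

\section{The comb and the phase}\label{comb}

From now on $b$ and $J$ are real. The zeros $\ell_0>\ell_1>\ldots$ of $D$ are
real and simple, since the $-\ell_k$ are the eigenvalues of
$-d^2/dz^2+z^4-2bz^2+2Jz$ in $L^2(\R)$. We call $(\ell_k,\ell_{k-1})$ the
$k$-th {\em gap}, where $\ell_{-1}=+\infty$. For large positive $\lambda$,
the solutions $y_0$ and $Y$ are positive and monotone on $\R$, so $D>0$.
Thus $D$ has the sign $(-1)^k$ in the $k$-th gap.

Let $\xi=\log D$ be the branch in $\C\setminus(-\infty,\ell_0]$ which is real
in the gap $0$. Then $\xi_\lambda=\sum_k(\lambda-\ell_k)^{-1}$, and $\log|D|$
is strictly concave in each gap. Let $d_k$ be its supremum in the $k$-th gap,
so that $d_0=+\infty$.

By the MacLane--Vinberg representation of Laguerre--P\'olya functions (see
\cite{EY}), $\xi$ maps the upper half-plane $\C^+$ conformally onto the
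{\em comb}
$$\Omega=\C^+\setminus\bigcup_{k\ge1}\{s+\pi ik:\ s\le d_k\}.$$
The gap $0$ goes to the real line, and the other gaps go to the slits.

Let $\Sigma_k\subset\C^+$ be the preimage of the strip
$\pi k<\Im\xi<\pi(k+1)$. Let $I_k\subset\R$ be the largest open interval
containing $\ell_k$ on which $D_\lambda\ne0$. Then
$\partial\Sigma_k\cap\R=\overline{I_k}$. The function $(-1)^kD$ maps
$\Sigma_k$ conformally onto $\C^+$, and $I_k$ onto $(-e^{d_{k+1}},e^{d_k})$.

\begin{stat}{Lemma 3}
For $J>-1$, the zeros of $A^*$ are simple, and they are the points of $\C^+$
where $\xi=\pi i(J-1+2n)$, $n\ge1$.
\end{stat}

{\em Proof.} At a real zero of $A^*$, the solutions $y_0,y_2,y_{-2}$ are
proportional. Then the entire function $y_0e^h$ is $O(|z|^{-J-1})$, which is
impossible for $J>-1$. Using $Ye^{-h}$, we see in the same way that $E^*$ has
no real zeros for $J<1$.

By (\ref{pl}), each zero of $A^*$ is a non-real solution of $D=q$. So it is
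simple, and $\xi=\pi i(J-1+2n)$ at this point for some $n\in\Z$. Let $P_n$ be
the set of $(b,J)$ in the half-plane $J>-1$ for which $A^*$ has a zero with
this label $n$. By Hurwitz's theorem $P_n$ is open.

To see that it is closed, it suffices to show that zeros with label $n$ stay
bounded when $(b,J)$ converges. We have
$|\Im\xi|=\sum_k|\arg(\lambda-\ell_k)|$. So if $\lambda\to\infty$ with
$\Im\xi$ bounded, then $\arg\lambda\to0$, and
$|D(\lambda)|\ge D(\Re\lambda)\to\infty$. This contradicts $|D|=1$.

Thus $P_n$ is empty or the whole half-plane. For $n\le0$ it is empty, because
at $J=1-2n$ the zero would have $\xi=0$ and be real. The same argument in the
half-plane $J<1$ shows that $E^*$ has no zeros with label $n\ge1$ there. For
$J=1/2$ and $n\ge1$, the point $\pi i(J-1+2n)$ belongs to $\Omega$, and
$A^*E^*$ vanishes at its preimage. So $P_n\ne\emptyset$ for $n\ge1$. $\Box$
\medskip

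Since $A$ has genus zero, $B=A^*/A$ is a Blaschke product in $\C^+$ when
$J>-1$. The use of such products to prove reality of eigenvalues goes back to
\cite{DDT,Shin}. Their phases are used to count eigenvalues in \cite{Ramond}.

\begin{stat}{Lemma 4}
For $J>-1$ and real $\lambda$ we have $B=e^{2i\theta}$, where $\theta$ is real
analytic in $(b,J,\lambda)$, and
$$\theta_\lambda>0,\qquad\theta(\R)=\R,\qquad\theta(\ell_k)=\alpha-\pi k .$$
The zeros of $G$ are simple. They are the real points $\gamma_n$ where
$\theta=\pi(J+n)$, $n\ge0$.
\end{stat}

{\em Proof.} The argument of a Blaschke product has positive derivative on
$\R$. As $GD=A(q-\overline qB)$, the zeros of $GD$ are simple, and they are the
real points where $\theta\in\alpha+\pi\Z$. The integers
$(\theta(\ell_k)-\alpha)/\pi$ are continuous in $(b,J)$, hence constant. For
$b=J=0$ the zeros of $D$ are negative, and those of $G$ are positive by
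(\ref{mirror}) and \cite{Shin}. So these integers are consecutive, and we
normalize $\theta$ by $\theta(\ell_0)=\alpha$. Finally, $G$ has infinitely
many zeros, so $\theta\to+\infty$ as $\lambda\to+\infty$. $\Box$
\medskip

By (\ref{mirror}), all eigenvalues are real and simple for $J<1$.
For $J>-1$ we can use $(b,J,\theta)$ as coordinates. On $Z(\R)$, the function
$\theta$ is a branch of $\arg c$ modulo $\pi$.

\section{Dependence on $b$}\label{depb}

\begin{stat}{Lemma 5}
For $J>-1$ and real $\lambda$ with $D\ne0$, we have
$\xi_b\theta_\lambda-\xi_\lambda\theta_b=\pi$.
\end{stat}

{\em Proof.} Fix $J$, and let $(\dot b,\dot\lambda)=(\xi_\lambda,-\xi_b)$, so
that $D$ is constant. By (\ref{pl}), the asymptotic values of the real function
$y_0/Y$ in $S_0,\ldots,S_3$ are
$$0,\quad -qA/(1-qD),\quad -qA,\quad\infty .$$
So Lemma 2 applies with $j=0$, $k=3$, $\rho_+=A$, $\rho_-=A^*$. It gives
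$\pi\dot b=-\xi_\lambda\dot\theta$. Hence $\dot\theta=-\pi$ where
$\xi_\lambda\ne0$, and everywhere by continuity. $\Box$
\medskip

Indicating by a subscript the variable that is kept fixed, we obtain
\begin{equation}\label{pde}
\left(\frac{\partial\log|D|}{\partial b}\right)_\theta
=\frac{\pi}{\theta_\lambda}>0,\qquad
\left(\frac{\partial\theta}{\partial b}\right)_D=-\frac{\pi}{\xi_\lambda}.
\end{equation}
Each gap corresponds to a fixed interval of $\theta$. So the $d_k$, $k\ge1$,
are strictly increasing in $b$.

Let $0\le k<J$, so that $B$ has no zeros in $\Sigma_k$. Let $\omega$ be a
fractional-linear function of $D$, with coefficients independent of $b$, which
maps $\Sigma_k$ onto the unit disk. Write $\omega=e^{2it}$ on $I_k$. The
Herglotz formula for the positive harmonic function $-\log|B|$ gives
\begin{equation}\label{herg}
\theta_t=\int\frac{d\nu(s)}{\sin^2(t-s)}\quad\mbox{on } I_k .
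\end{equation}
Here $\nu$ is a positive measure on $\R/\pi\Z$ carried by the complement of
$t(I_k)$. Its total mass $M$ is the value of $-\frac12\log|B|$ at $\omega=0$.
In particular,
\begin{equation}\label{convex}
\theta_t\ge M,\qquad\theta_{ttt}>0 .
\end{equation}

\begin{stat}{Lemma 6}
The mass $M$ decreases with $b$. As $b\to-\infty$, we have $M\to\infty$. As
$b\to+\infty$, we have $M\to0$ and $d_{k+1}\to+\infty$.
\end{stat}

{\em Proof.} By Lemma 3, $2M$ is the sum of the Green functions of $\Omega$
with poles $\pi i(J-1+2n)$, $n\ge1$, evaluated at a fixed point of the $k$-th
strip. As $\Omega$ decreases with $b$, so does $M$.

Let $b\to-\infty$. Put $\lambda=b^2+s|b|^{1/2}$ with fixed real $s$, so that
the coefficient in (\ref{ode}) is $P=(z^2+|b|)^2+2Jz+s|b|^{1/2}$. It is
positive on $\R$, and
$\int_\R P^{-1/4}|(P^{-1/4})''|dz=O(|b|^{-3/2})$. The Liouville--Green
approximation \cite[Ch.~6, Theorem 2.1]{Olver} gives
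\begin{equation}\label{lg}
\log D(b^2+s|b|^{1/2})=\lim_{R\to\infty}\int_{-R}^R(\sqrt P-h')\,dz+o(1)
=\frac{\pi s}{2}+o(1).
\end{equation}
Fix $j\ge1$. By the min-max principle, $\ell_0$ and $\ell_j$ are $O(|b|)$.
Comparing the factors of the canonical product, we see that
$|D|\le D(2\ell_0-\ell_j)$ on $[\ell_j,\ell_0]$. Since $D$ increases in the gap
$0$ and $s$ is arbitrary, (\ref{lg}) implies $d_j\to-\infty$. So $\Omega$
increases to $\C^+$. For $\C^+$ the $n$-th term of our sum is of order $1/n$,
whence $M\to\infty$.

Let $b\to+\infty$. The harmonic approximation \cite{Simon} in the two wells
$z=\pm\sqrt b$ gives $\ell_j=b^2-2\sqrt b\,(e_j+o(1))$. Here
$e_0\le e_1\le\ldots$ are the numbers $2l+1\pm J$, $l\ge0$. Since $k<J$, we
have $e_k<e_{k+1}$, so $\ell_k-\ell_{k+1}\to\infty$. Integrating (\ref{pde})
over the $(k+1)$-st gap, we get
$$\frac{d}{db}\int\log|D|\,d\theta=\pi(\ell_k-\ell_{k+1}).$$
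So $d_{k+1}\to+\infty$. In the limit, the $(k+1)$-st slit separates the $k$-th
strip from all the poles. So each term of our sum decreases to $0$, and
$M\to0$. $\Box$
\medskip

By Lemma 4, the function
$$H=D/\sin(\theta-\alpha)$$
is analytic and positive for $\theta<\pi J$.

\begin{stat}{Lemma 7}
Fix $J>0$ and $\theta$, and let $b$ run through $\R$. If $0<\theta<\pi J$, then
$H$ increases from $0$ to $\infty$. If $\theta>\alpha$, then $D$ increases from
$0$ to $\infty$. In both cases the derivative is positive.
\end{stat}

{\em Proof.} The logarithmic derivative is $\pi/\theta_\lambda$ by
(\ref{pde}). To find the limits, choose $\omega$ in each $\Sigma_k$, $k<J$, so
that $(-1)^kD=\tan t$. By (\ref{herg}) and Lemma 6, $\theta_t\to\infty$
uniformly on $I_k$ as $b\to-\infty$. As $b\to+\infty$, the interval $t(I_k)$
exhausts $(-\pi/2,\pi/2)$, and $\theta_t\to0$ on compact subsets.

If $\theta=\alpha-\pi k$, then $k<J$ and $H=1/\theta_t$ at $t=0$, so we are
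done. Otherwise our point lies in a gap with number $k<J$, hence in
$\overline{I_j}$ with $j=k$ or $j=k-1$. The integral of $\theta_t\,dt$ from
$\ell_j$ to this point equals $\theta-\alpha+\pi j$, which is non-zero and
independent of $b$. Therefore $D\to0$ as $b\to-\infty$, and $|D|\to\infty$ as
$b\to+\infty$. $\Box$

\section{Fixed points}\label{fixed}

In this section $J>0$ is not an integer. From now on we take
$$\omega=\frac{q-D}{\overline q-D},$$
so that (\ref{main}) becomes
\begin{equation}\label{fix}
A^*FD=(\overline q-D)(\omega-B).
\end{equation}
On the real line $\omega=e^{2it}$, where $t\in(0,\pi)$ is defined by
\begin{equation}\label{t}
D=\cos\alpha-\sin\alpha\,\cot t .
\end{equation}
At the zeros of $D$ we have $t=t_0:=\pi(J-\lfloor J\rfloor)$. The real zeros of
$FD$ are the solutions of $\theta-t\in\pi\Z$, with the same multiplicities. Put
$$k_m=\lfloor J\rfloor-1-2m,\quad m\in\Z .$$
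Then $k_m\ge0$ if and only if $m<\kappa$.

\begin{stat}{Lemma 8}
The eigenvalues in $\C^+$ are simple and lie in the regions $\Sigma_{k_m}$,
$0\le m<\kappa$. For each such $m$, there is exactly one point which is either
an eigenvalue in $\Sigma_{k_m}$, or a point of $I_{k_m}$ where
\begin{equation}\label{attr}
\theta-t\in\pi\Z\quad\mbox{and}\quad\theta_t\le1 .
\end{equation}
At real points outside these $\kappa$ intervals, $(\theta-t)_\lambda>0$.
\end{stat}

{\em Proof.} We use the Denjoy--Wolff theorem in the following form
\cite[Ch.~5]{Shapiro}. Let $g$ be a holomorphic self-map of the unit disk which
is not an automorphism. Then the closed disk contains exactly one point $p$
with $g(p)=p$ and $|g'(p)|\le1$. For $|p|=1$ these values are angular limits,
and for $|p|<1$ the inequality is strict.

The function $\omega$ maps each $\Sigma_{k_m}$, $m<\kappa$, conformally onto
the unit disk. In the rest of $\C^+$ we have $|\omega|\ge1>|B|$, so there are
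no eigenvalues, by (\ref{main}). By (\ref{t}), $t_\lambda\le0$ outside the
intervals $I_{k_m}$, $m<\kappa$.

Let $k=k_m$, and let $g=B\circ\omega^{-1}$ be the corresponding self-map of the
disk. It is not an automorphism, because $|B|<1$ on
$\partial\Sigma_k\cap\C^+$. On the arc $\omega(I_k)$ we have
$g(e^{2it})=e^{2i\theta}$ and $|g'|=\theta_t$.

If $m<0$, then $g(0)=0$ by Lemma 3, so $p=0$. The only zero of $\omega-B$ in
$\Sigma_k$ is simple and is a zero of $A^*$. So $F\ne0$ in $\Sigma_k$, by
(\ref{fix}). Moreover $\theta_t>1$ on $I_k$, by Hopf's lemma applied to
$|g(\omega)/\omega|$. This proves the last assertion.

If $m\ge0$, then $A^*\ne0$ in $\Sigma_k$. So the eigenvalues in $\Sigma_k$
correspond to the interior fixed points of $g$. It remains to show that
$p\in\omega(I_k)$ when $|p|=1$.

Suppose that $p$ corresponds to a finite point of $\partial\Sigma_k$. Then
$|B|=1$ there, so the point is real. It is not an endpoint of $I_k$, where
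$\omega_\lambda=0\ne B_\lambda$ and $g'$ is infinite.

Suppose that $p$ corresponds to $D=\infty$. Then
$-\log|B|=O(1/|D|)=O(e^{-\Re\xi})$ as $\Re\xi\to+\infty$ on the middle line of
the strip. But $-\log|B|$ is positive and superharmonic in the half-strip
$\Re\xi>C$, $0<\Im\xi<\pi L$, where $L=k+2$ and $C>d_1,\ldots,d_L$. By the
minimum principle it is at least $\delta e^{-\Re\xi/L}\sin(\Im\xi/L)$ there,
with some $\delta>0$. This is a contradiction. $\Box$

\section{Real spectral locus}\label{locus}

Let $J>0$. By (\ref{main}), on the real line $F$ differs by a non-vanishing
analytic factor from
\begin{equation}\label{real}
\sin\theta-\sin(\theta-\alpha)/D .
\end{equation}
Let $Q$ be the open set of pairs $(J,\theta)$, $J>0$, for which either
$$0<\theta<\pi J,\quad\sin\theta>0,\qquad\mbox{or}\qquad
\theta>\pi J,\quad\sin\theta\,\sin(\theta-\alpha)>0 .$$
By Lemma 7, exactly one point of $Z(\R)$ corresponds to each $(J,\theta)\in Q$.
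Its coordinate $b=\mathbf b(J,\theta)$ is analytic in $Q$. Near this point,
$F$ equals $b-\mathbf b(J,\theta)$ times a non-vanishing factor. So the
eigenvalue is multiple if and only if $\mathbf b_\theta=0$.

\begin{stat}{Lemma 9}
If $J>0$ is not an integer, then $(J,\theta)\in Q$ at every point of $Z_J(\R)$.
\end{stat}

{\em Proof.} The two sines in (\ref{real}) have no common zeros. As $D>0$ for
$\theta\ge\pi J$ and $H>0$ for $\theta<\pi J$, we only have to exclude
$\theta<-\pi$. In that case $\lambda<\ell_{\lfloor J\rfloor}$. On
$(-\infty,\ell_{\lfloor J\rfloor}]$ we have $(\theta-t)_\lambda>0$ by Lemma 8.
Also, the values of $\theta-t$ at the points $\ell_k$ are consecutive multiples
of $\pi$. So the only zeros of $FD$ on this ray are simple zeros at the
$\ell_k$, and $F$ has none. $\Box$
\medskip

For $J>2m+1$, integer or not, let $\Gamma_m$ be the curve corresponding to
$2\pi m<\theta<\pi(2m+1)$. For non-integer $J>0$, let $\Delta_n$ be the curve
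corresponding to $\theta$ between $\pi(J+n)$ and $\pi(2\kappa+n)$. These
intervals exhaust the section of $Q$, and the $\Delta_n$ lie in the gap $0$.
\medskip

{\em Proof of Theorem 2 (i), (ii).} Let $J>0$. On our curves
$$x=D=\cos\alpha-\sin\alpha\,\cot\theta ,$$
and this gives (i).

At the ends of $\Gamma_m$ we have $H=1/\sin\theta\to\infty$. For any fixed
$b_*$, monotonicity shows that $H$ is bounded when $b\le b_*$ and
$2\pi m\le\theta\le\pi(2m+1)$. Hence $b\to+\infty$ at both ends. This argument
is also valid for integer $J$. At the ends of $\Delta_n$, the limits of
$\theta$ are greater than $\alpha$. So in the same way $D\to\infty$ forces
$b\to+\infty$, and $D\to0$ forces $b\to-\infty$.

For $J<0$, we let $\Delta_n$ be the graph $\lambda=\gamma_n(b,-J)$. Then all of
Theorem 2 follows from (\ref{mirror}) and Lemmas 4 and 7. $\Box$

\begin{stat}{Lemma 10}
In $Q$ we have
\begin{equation}\label{dJ}
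\frac{\partial\mathbf b}{\partial J}=\sum_{j\ge0}\frac1{\gamma_j-\lambda}.
\end{equation}
If $(J,\theta)\in Q$ and $\theta+2\pi<\pi J$, then
$\mathbf b(J,\theta+2\pi)<\mathbf b(J,\theta)$.
\end{stat}

{\em Proof.} At the points in question $G\ne0$ and $y_1=y_{-1}$. So the
asymptotic values of $y_{-2}/y_2$ in $S_{-2},\ldots,S_3$ are
$$0,\quad1,\quad e^{2i\theta},\quad1,\quad\infty,\quad q^2 .$$
Fix $\theta$ and apply Lemma 2 with $\tau=J$, $\rho_+=1$, $\rho_-=q^2$. We get
$\mathbf b_J=-\partial_\lambda\log G$, which is (\ref{dJ}).

These asymptotic values are the same for $\theta$ and $\theta+2\pi$. By Lemma
1, the difference $\mathbf b(J,\theta+2\pi)-\mathbf b(J,\theta)$ does not
vanish in the convex region $2\pi m<\theta<\pi(2m+1)$, $\theta+2\pi<\pi J$. To
find its sign, take $J=2m+5/2$ and let $\theta+2\pi\nearrow\pi J$. The second
term stays bounded. The first tends to $-\infty$, because $x\to0$ on
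$\Delta_0$. $\Box$

\section{Thresholds}\label{thresholds}

For $J>2m+1$, we define $\beta_m(J)$ as the minimum of $b$ on $\Gamma_m$.

\begin{stat}{Lemma 11}
This minimum is non-degenerate, and it is the only critical point of $b$ on
$\Gamma_m$. For non-integer $J$, the interval $I_{k_m}$ contains a point with
$\theta-t=2\pi m$ and $\theta_t\le1$ if and only if $b\ge\beta_m(J)$.
\end{stat}

{\em Proof.} Let $J$ be an integer and $k=J-1-2m$. Then $\Gamma_m$ is the set
where $|D|=1$ in the $k$-th gap. As $\xi_{\lambda\lambda}<0$, a multiple
eigenvalue in this gap is exactly double, and it occurs if and only if $d_k=0$.
Since $d_k$ is strictly increasing, this proves the lemma and shows that
\begin{equation}\label{int}
d_k<0\quad\mbox{if and only if}\quad b<\beta_m(J).
\end{equation}

Let $J$ be non-integer and $k=k_m$. As $\theta(\ell_k)=2\pi m+t_0$, we have
$\ell_{k+1}<\lambda<\ell_{k-1}$ on $\Gamma_m$. So, by the last assertion of
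Lemma 8, $\lambda\in I_k$ at every critical point. In the region
$\lambda\in I_k$ we use the coordinates $(b,t)$. There $\Gamma_m$ is the zero
set of
$$u(b,t)=\frac{\theta-t-2\pi m}{t-t_0}
=\int_0^1\theta_t\bigl(b,t_0+s(t-t_0)\bigr)\,ds-1 .$$
By (\ref{convex}), $u_{tt}>0$. By (\ref{pde}),
$u_b=-\pi/((t-t_0)\xi_\lambda)<0$; the value at $t_0$ is $-\pi/t_\lambda$.
Hence at every critical point $d^2b/dt^2=-u_{tt}/u_b>0$. So there is only one
critical point. We denote its coordinate by $t_*$.

For $b=\beta_m$ we have $\theta_t=1$ at $t_*$. Let $b>\beta_m$. The interval
$t(I_k)$ grows with $b$, so it contains $t_0$ and $t_*$, and $u(b,t_*)<0$. If
$u(b,t_0)\le0$, then $\theta_t\le1$ at $t_0$. Otherwise take the first zero
$t_1$ of $u$ on the way from $t_0$ to $t_*$. At this zero
$\theta_t-1=(t_1-t_0)u_t\le0$.

Conversely, a point with $\theta-t=2\pi m$ and $\theta_t\le1$ either lies on
$\Gamma_m$, or has $t=t_0$ and $u(b,t_0)\le0$. Since $\Gamma_m$ contains a point
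with $t=t_0$ and $u_b<0$, in both cases $b\ge\beta_m$. $\Box$
\medskip

By the implicit function theorem, $\beta_m$ is analytic, and
$\beta_m'=\mathbf b_J$ at the minimum. On $\Gamma_m$ we have $\theta<\pi J$,
that is, $\lambda<\gamma_0$. So Lemma 10 gives $\beta_m'>0$ and
$\beta_{m+1}<\beta_m$.

Now we count the eigenvalues. For a positive integer $J$, (\ref{main}) reads
$A^*FD=(q-D)(1-B)$. By Lemma 3, the eigenvalues in $\C^+$ are simple, and they
correspond to those points $\pi i(J-1-2m)$, $0\le m<\kappa$, which belong to
$\Omega$. Together with (\ref{int}), this proves Theorem 1 for such $J$.

Let $J>0$ be non-integer. If $k_m\ge1$, then $I_{k_m}$ does not meet the gap
$0$. So all points of $I_{k_m}$ satisfying (\ref{attr}) have
$\theta-t=2\pi m$. By Lemmas 8 and 11, $\Sigma_{k_m}$ contains an eigenvalue if
and only if $b<\beta_m(J)$. When $\lfloor J\rfloor$ is even, this covers all
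$m$, and by Lemma 8 there are no critical points on the $\Delta_n$.

It remains to consider odd $\lfloor J\rfloor$ and $m=\kappa-1$, so that
$k_m=0$.

\section{Region $2\kappa-1<J<2\kappa$}\label{windows}

In the gap $0$ we use the coordinates $(b,t)\in\R\times(t_0,\pi)$. There
$\xi_\lambda$ is positive and decreasing. So (\ref{pde}) and (\ref{convex})
give
\begin{equation}\label{signs}
\theta_b<0,\qquad\theta_{bt}<0,\qquad\theta_{ttt}>0 .
\end{equation}
The curve $\Delta_n$ has the equation $\theta-t=L_n$, where
$L_n=\pi(2\kappa-1+n)$. It is the graph of $b_n(t)=\mathbf b(J,t+L_n)$, and
$b_n'=(\theta_t-1)/|\theta_b|$. Put
$$T_n(J)=\{t:\ b_n'(t)\le0\},\qquad V_n(J)=b_n(T_n(J)).$$
By Lemmas 8 and 11, the sets $V_n(J)$ and $[\beta_{\kappa-1}(J),\infty)$ are
pairwise disjoint. By the same lemmas, $\Sigma_0$ contains an eigenvalue if and
only if $b$ belongs to none of them. This proves the formula for $N$. The next
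two lemmas complete the proofs of Theorems 1 and 2.

\begin{stat}{Lemma 12}
Each $T_n$ is empty or a compact interval, and the critical points of $b_n$
are its endpoints. If $T_{n+1}\ne\emptyset$, then $b_n'<0$ on $T_{n+1}$, and
$V_{n+1}$ lies to the left of $V_n$. Only finitely many $T_n$ are non-empty.
\end{stat}

{\em Proof.} If $T_n$ is disconnected, there are $t_1<t_2$ in $T_n$ with
$b_n(t_1)<b_n(t_2)=:\tilde b$. On the line $b=\tilde b$ we have $\theta_t\le1$
at $t_1$ and $t_2$, by (\ref{signs}), and hence on $[t_1,t_2]$ by convexity.
This gives the contradiction
$$L_n=\theta(\tilde b,t_2)-t_2\le\theta(\tilde b,t_1)-t_1
<\theta(b_n(t_1),t_1)-t_1=L_n .$$
So $T_n$ is connected. It is compact, because $b_n\to-\infty$ as $t\to t_0$ and
$b_n\to+\infty$ as $t\to\pi$. At a critical point inside $T_n$ we would have
$b_n''=0$, hence $b_n'''=\theta_{ttt}/|\theta_b|>0$. This is incompatible with
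$b_n'\le0$ nearby.

By (\ref{signs}), $b_{n+1}(t)<b_n(t)$, and for the same $t$ the derivative
$\theta_t$ is smaller on $\Delta_n$ than on $\Delta_{n+1}$. As the $V_n$ are
disjoint intervals, the second assertion follows.

By Lemma 6 there is $b_*$ with $M>1$ for $b\le b_*$. So all $V_n$ lie in
$[b_*,\beta_{\kappa-1}]$, by (\ref{convex}), and all $T_n$ lie in $T_0$. On the
product of these compact sets $\theta-t$ is bounded. This bounds $n$. $\Box$

\begin{stat}{Lemma 13}
For each $n$ there is $J_n\in(2\kappa-1,2\kappa)$ such that $T_n(J)$ has
positive length for $J<J_n$, is a point for $J=J_n$, and is empty for $J>J_n$.
The sequence $J_n$ strictly decreases to $2\kappa-1$.
\end{stat}

{\em Proof.} Differentiating (\ref{dJ}) with respect to $\theta$ at a point
where $b_n'=0$, we get
$$\frac{\partial b_n'}{\partial J}
=\frac1{\theta_\lambda}\sum_{j\ge0}\frac1{(\gamma_j-\lambda)^2}>0 .$$
So if $t\in T_n(J)$, then $b_n'(t)<0$ for all smaller $J>2\kappa-1$.

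Consider the point of $\Delta_n$ with $t=\pi/2$. It is determined by
$\theta=L_n+\pi/2$ and $D=\cos\alpha$. By Lemma 7 it has a finite limit as
$J\searrow2\kappa-1$. At this point
$\theta_t=(\theta_\lambda/D_\lambda)\sin\alpha\to0$. So $T_n(J)\ne\emptyset$
for $J$ close to $2\kappa-1$.

Let $J_n$ be the supremum of those $J<2\kappa$ for which $T_n(J)\ne\emptyset$.
The compact sets $T_n(J)\subset(t_0,\pi)$ decrease with $J$, while $t_0\to\pi$
as $J\to2\kappa$. Hence $J_n<2\kappa$.

Let $t$ belong to all $T_n(J)$, $J<J_n$. Choose $b_*$ so that $M>1$ at
$(b_*,J_n)$. By continuity and Lemma 6, $M>1$ for $b\le b_*$ and $J$ close to
$J_n$. So $b_n(t)>b_*$ as $J\nearrow J_n$. By Lemma 7, $D$ stays away from $0$
at these points, so $t>t_0$ also for $J=J_n$. Thus $t\in T_n(J_n)$. By the
maximality of $J_n$, the derivative $b_n'$ is nowhere negative for $J=J_n$. So
$T_n(J_n)$ is a point. The last assertion follows from Lemma 12. $\Box$

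\section{The cubic family}\label{cubic}

The problem
\begin{equation}\label{cub}
-w''+i(\zeta^3+b\zeta)w=\lambda w,\quad w(\pm\infty)=0,
\end{equation}
arises from (\ref{phys}) by rescaling as $J\to+\infty$. Its eigenvalues are
positive for $b\ge0$ \cite{Shin}. Its real spectral locus consists of disjoint
analytic curves, each covering the ray $b\ge0$ twice \cite[Theorem 4.1]{EG0}.
So the levels meet in pairs, as observed in \cite{DT}. Uniqueness of the
meeting is assumed in \cite{GG}, and the recent account \cite{Ramond} records
no proof of it.

\begin{stat}{Theorem 3}
There is a sequence $\beta_0^\infty>\beta_1^\infty>\ldots$ tending to $-\infty$
such that (\ref{cub}) has exactly $2\,\#\{n:b<\beta_n^\infty\}$ non-real
eigenvalues. All eigenvalues are simple, except for one double eigenvalue at
each $b=\beta_n^\infty$.
\end{stat}

Thus the spectrum is real if and only if $b\ge\beta_0^\infty$. Ramond
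\cite{Ramond} proved reality for $b>-2.4364$; the numerical value of the first
meeting point quoted there is $-2.6118$.
\medskip

{\em Proof.} With $z=i\zeta$ the equation becomes $y''=(z^3-bz+\lambda)y$.
There are five sectors, with bisectors $\arg z=2\pi j/5$. The solutions
$$y_j\sim z^{-3/4}e^{\epsilon_jh},\qquad h=\tfrac25z^{5/2}-bz^{1/2},$$
satisfy $[y_j,y_{j+1}]=(-1)^j$ and $y_3=iy_{-2}$. Their Wronskians have order
at most $5/6$ \cite{Sibuya}. Lemmas 1 and 2 hold with the same proofs, since
$\dot h/h'=-\dot b/z+o(1/z)$.

Define $A,A^*,F$ as before. Then $y_2=y_0+Ay_1$ and $y_{-2}=y_0+A^*y_{-1}$. The
relation $[y_2,y_{-2}]=-i$ becomes
$$AA^*F=i(1-D),\quad\mbox{where now}\quad D=(A-A^*)/i .$$
If $A=0$, then $y_2$ decays at $+\infty$, while $\Im(y_2'\overline{y_2})\to1$
at $-\infty$. Green's formula gives $\Im\lambda\int_\R|y_2|^2=-1$. So $A^*/A$
is a Blaschke product in $\C^+$. Its zeros form an infinite sequence with
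arguments tending to $4\pi/5$ \cite[Theorem 29.1]{Sibuya}. Hence on the real
line $A=e^{r-i\theta}$, where $\theta_\lambda>0$ and $\theta(\R)=\R$.

The zeros of $D$ are real, and $D=-2e^r\sin\theta$ on $\R$. Let $d_n(b)$,
$n\in\Z$, be the maximum of $\log D$ for $\pi(2n-1)<\theta<2\pi n$. The comb of
$D$ is the whole plane with slits. So the solutions of $D=1$ come in pairs, one
pair for each $n$. The pair is real and distinct if $d_n>0$, coincident if
$d_n=0$, and non-real if $d_n<0$.

The asymptotic values of $y_0/y_2$ are $0,\,1,\,\infty,\,iA^*,\,A^*/(A-i)$.
Apply Lemma 2 along a complex curve $A=\mathrm{const}$, with $\rho_+=1$ and
$\rho_-=A^*$. As in Lemma 5, this gives
$r_b\theta_\lambda-r_\lambda\theta_b=\pi$. So each $d_n$ is strictly increasing
in $b$.

By Lemma 1, $A$ is injective on $\R$. So $r(b,\theta+2\pi)-r(b,\theta)$ has
constant sign in $\R^2$. The sign is positive, because for $b=0$ there are
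infinitely many positive eigenvalues and no negative ones. Thus $d_{n+1}>d_n$.

Shift the numbering so that $d_n(0)\ge0$ exactly for $n\ge0$. For these $n$,
the curve of \cite{EG0} lying in the $n$-th interval of $\theta$ has a vertical
tangent. So $d_n$ has a zero $\beta_n^\infty$, and these zeros strictly
decrease.

Whenever $d_n$ vanishes, the $n$-th pair is a double zero of $F$, since $AA^*$
has no real zeros. For smaller $b$, the pair consists of simple zeros of
$AA^*F$ which move continuously, so they remain zeros of $F$. For $n<0$, the
pair is non-real at $b=0$, so it consists of zeros of $AA^*$ and not of $F$.
By the same continuity, this holds for all $b$, and $d_n$ never vanishes.
Finally, $\beta_n^\infty\to-\infty$, because the number of non-real eigenvalues
is finite \cite{Shin0}. $\Box$

\end{document}
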